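\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\B}{\mathcal B}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\bM}{\overline M}
\newcommand{\bN}{\overline N}
\newcommand{\Xt}{X_{\mathrm{trop}}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\inn}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Spec}{Spec}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}

\begin{document}

\title[Mirror symmetry and Hodge cohomology]{Mirror symmetry for tropical complete intersections and Hodge cohomology in every characteristic}
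\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We first extend the mirror isomorphism of Matessi and Renaudineau from unimodular tropical hypersurfaces to all Batyrev--Borisov complete intersections. We then lift it to algebraic varieties: smooth mirror complete intersections over any field, or any Noetherian local ring, have mirror Hodge cohomology, torsion included. The same method shows that tropical cohomology computes the Hodge and de Rham cohomology of toric complete intersections in every characteristic, whether or not the triangulation is convex.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Tropical mirror symmetry}
A pair of dual nef-partitions defines two families of $n$-dimensional Calabi--Yau complete intersections $X$ and $X^\circ$ in toric varieties. Batyrev and Borisov \cite{BB} proved that over $\C$ their stringy Hodge numbers satisfy
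\begin{equation}\label{eq:BB}
h^{p,q}(X)=h^{n-p,q}(X^\circ).
\end{equation}
Matessi and Renaudineau found an integral version for hypersurfaces. Suppose that two dual reflexive polytopes have central unimodular triangulations, and let $\Xt$ and $\Xt^\circ$ be the resulting tropical hypersurfaces. For every commutative ring $A$, Theorem 1.1 of \cite{MR} gives canonical isomorphisms of tropical homology groups
\begin{equation}\label{eq:MR}
H_q(\Xt;\F_p\otimes A)\cong H_q(\Xt^\circ;\F_{n-p}\otimes A).
\end{equation}

Unimodular triangulations need not exist when $n\geq3$. To do without them, we attach to any triangulation a complex of cellular sheaves $\F^p_\st$. On unimodular cells it reduces to the dual $\F^p$ of $\F_p$.

\begin{thm}\label{main:1}
Fix two dual nef-partitions and a commutative ring $A$.
\begin{itemize}
\item[(a)] For arbitrary central triangulations there are canonical isomorphisms
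\[H^q(\Xt;\F^p_\st\otimes A)\cong H^q(\Xt^\circ;\F^{n-p}_\st\otimes A).\]
If the triangulations are unimodular, \eqref{eq:MR} holds canonically.
\item[(b)] There are still isomorphisms \eqref{eq:MR} if $\Xt$ and $\Xt^\circ$ come from unrelated regular crepant fans and unrelated unimodular triangulations, which need be neither central nor convex.
\end{itemize}
\end{thm}

Part (a) is Theorem \ref{thm:trop}. Part (b) is a consequence of the results below.

\subsection{Hodge cohomology and mirror symmetry}
For $A=\Q$ and convex triangulations, the theorem of Itenberg, Katzarkov, Mikhalkin and Zharkov \cite{IKMZ} turns \eqref{eq:MR} into \eqref{eq:BB}. The meaning of \eqref{eq:MR} for non-convex triangulations, or for other coefficients, is left open in \cite{MR}. Our main result is that the mirror isomorphism holds for the algebraic varieties themselves, with $A$ as the base ring.

\begin{thm}\label{main:2}
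Let $A$ be a Noetherian local ring, for instance a field of any characteristic. Let $X$ and $X^\circ$ be complete intersections over $A$ attached to dual nef-partitions and to any crepant fans. If both are smooth of relative dimension $n$, there are isomorphisms of $A$-modules
\[H^q(X,\Omega^p_X)\cong H^q(X^\circ,\Omega^{n-p}_{X^\circ}).\]
If they are only quasi-smooth, the same holds for orbifold Hodge cohomology.
\end{thm}

We do not assume that the varieties are projective or generic, nor that unimodular triangulations exist. When such triangulations do exist, the modules in Theorem \ref{main:2} are the tropical ones. This needs no Calabi--Yau condition.

\begin{thm}\label{main:3}
Let $\Delta_1,\dots,\Delta_r$ be lattice polytopes with full-dimensional sum. Let $\Xt$ be defined by a regular fan refining their normal fans and by a unimodular triangulation $T$ of their Cayley polytope. For every smooth complete intersection $X$ with these polytopes and this fan over a Noetherian local ring $A$,
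\[H^q(X,\Omega_X^p)\cong H^q(\Xt;\F^p\otimes A).\]
These modules are the graded pieces of the Hodge filtration of $H^{p+q}_{\mathrm{dR}}(X/A)$, and this filtration splits. Moreover, the integral tropical homology of $\Xt$ does not depend on $T$.
\end{thm}

Taking $A=\C$ settles the non-convex case raised in \cite{MR}. Theorems \ref{main:2} and \ref{main:3} are proved in Section \ref{sec:proofs}. They do not follow from \eqref{eq:BB}, even in the setting of \cite{MR}, because torsion occurs.

\begin{thm}\label{main:4}
For every prime $\ell$ there are dual reflexive polytopes with central unimodular triangulations such that the tropical homology of $\Xt$ has $\ell$-torsion. The Hodge numbers of the corresponding smooth hypersurfaces in characteristic $\ell$ differ from the complex ones.
\end{thm}

This is proved in Section \ref{sec:torsion}, which also gives a consequence for patchworking.

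\subsection{Related works}
Other approaches to \eqref{eq:BB} and \eqref{eq:MR} in the convex case use affine manifolds with singularities \cite{Gr,GS,Ya}. Harder and Lee \cite{HL} gave a tropical proof of \eqref{eq:BB}, with complex coefficients and quasi-projective fans, which covers orbifolds and complete intersections. Our poset of orthogonal pairs appears in their work, and $\F^p_\st$ plays the role of their orbifold Jacobian sheaf. For a non-singular polytope, tropical Betti numbers are compared with Hodge numbers in \cite{ARS}, and in \cite{BLR} without convexity. Both papers use a Lefschetz theorem which is not available here. Over perfect fields, degeneration of the Hodge--de Rham spectral sequence for toric complete intersections is approached by a different method in \cite{IY}.

Our main tool is the double Koszul complex of Borisov and Mavlyutov \cite{BM}. Borisov \cite{Bo} computed its cohomology over $\C$, for non-degenerate equations, using pure sheaves on fans \cite{BBFK,BL} and the hard Lefschetz theorem. We borrow from him the use of pure sheaves, and from \cite{BH,Bo} the de Rham deformation of the complex. In positive characteristic, indecomposable pure sheaves are combinatorial analogues of the parity sheaves of \cite{JMW}.

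Two difficulties appear over a general base. Hard Lefschetz is not available, and a smooth complete intersection may have degenerate equations. Indeed \emph{all} equations are degenerate if the lattice points of some face generate a sublattice of index divisible by the characteristic. We add monomials of degree $1$ modulo a large prime $e$, in the spirit of the Iomdin--L\^e method in singularity theory. The unwanted summands then come in multiples of the regular representation of $\Z/e$, and this forces their cohomology to vanish.

\subsection{Outlook}
It is expected in \cite{MR} that tropical homology is the associated graded of a filtration on the \emph{singular} homology of the complex variety. Theorem \ref{main:3} proves the de Rham analogue, but we do not decide the original question. The isomorphisms in Theorems \ref{main:1}(b), \ref{main:2} and \ref{main:3} depend on choices. We have not compared the isomorphism of Theorem \ref{main:1}(a) with the one constructed in \cite{MR}.

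\section{Toric and tropical complete intersections}

\subsection{Cayley cones and nef-partitions}
Let $M$ be a lattice of rank $n+r$, with dual $N$. Let $\Delta_1,\dots,\Delta_r\subset M_\R$ be lattice polytopes whose sum $\Delta$ is full-dimensional. Put $\bM=M\oplus\Z^r$ and $\bN=N\oplus\Z^r$, and let $e_i$ and $e_i^*$ be the standard bases of the second summands. The \emph{Cayley polytope} $P$ is the convex hull of the polytopes $\Delta_i\times\{e_i\}$, which we identify with the $\Delta_i$. Let $K$ be the cone over $P$, with degree function $|m|=\sum_i\inn m{e_i^*}$. Its dual is
\[K^\vee=\{(v,a)\mid a_i\geq\varphi_i(v)\text{ for all }i\},\qquad \varphi_i(v)=-\min_{\Delta_i}v.\]
For a rational cone $\theta\subset\bM_\R$ we put $\bM_\theta=\bM\cap\R\theta$. The \emph{multiplicity} of a simplicial cone is the index of the subgroup spanned by its primitive generators in the lattice of its linear span. The multiplicity of a lattice simplex in $P$ is that of the cone over it. Cones and simplices of multiplicity one are called regular and unimodular respectively.

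Let $\Sigma$ be a simplicial fan refining the normal fan of $\Delta$. The map $v\mapsto\tilde v=(v,\varphi_1(v),\dots,\varphi_r(v))$ is linear on each $\tau\in\Sigma$, with image $\tilde\tau$. The cones $\hat\tau=\tilde\tau+\sum_i\R_{\geq0}e_i^*$ and their faces form a fan $\hat\Sigma$ with support $K^\vee$. Let $|\cdot|$ be the function on $K^\vee$ which is linear on these cones and equals $1$ on their primitive generators. We always assume that it takes integer values on lattice points. This holds if $\Sigma$ is regular.

The $\Delta_i$ form a \emph{nef-partition} if they contain $0$ and $\Delta$ is reflexive. Then $K^\vee$ is the cone over the Cayley polytope $P^\circ$ of the dual nef-partition \cite{BBcones}. We call $\Sigma$ \emph{crepant} if its primitive generators lie on the boundary of $\Delta^\circ=\{v\mid v\geq-1\text{ on }\Delta\}$. Such fans always exist. For a crepant fan the function $|\cdot|$ is linear and integral, and $\hat\Sigma$ is the fan over a triangulation $T^\circ$ of $P^\circ$. The triangulations obtained in this way are called \emph{central}. For $r=1$ they are those of \cite{MR}, up to the sign convention for $\Delta^\circ$.

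\subsection{Complete intersections and Hodge cohomology}\label{sec:ci}
Let $Y$ be the toric scheme of $\Sigma$ over a Noetherian ring $A$, with charts $U_\tau$. Let $f=\sum_{m\in P\cap\bM}c_mx^m$, with $c_m\in A$. For $\tau\in\Sigma$ choose vertices $w_i\in\Delta_i\subset P$ orthogonal to $\tilde\tau$, and put $t_i=x^{w_i}$. Then
\[f=t_1f_1+\dots+t_rf_r\]
with $f_i$ regular on $U_\tau$. The equations $f_1=\dots=f_r=0$ define the complete intersection $X\subset Y$.

If the multiplicity of $\tau$ is invertible in $A$, then $U_\tau=U'_\tau/\Gamma$, where $U'_\tau$ is a smooth toric scheme and $\Gamma$ is a diagonalizable group whose order is this multiplicity. We call $X$ \emph{quasi-smooth} if it is covered by such charts and its preimages in the $U'_\tau$ are smooth of relative dimension $n$.

A \emph{box element} is a lattice point $b=\sum a_jv_j$ with $0<a_j<1$, where the $v_j$ are the primitive generators of a cone $\tau_b\in\Sigma$. We include $b=0$ and put $|b|=\sum a_j$. Let $X_b$ be the intersection of $X$ with the orbit closure of $\tau_b$.

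Suppose that $X$ is quasi-smooth. In $U'_\tau$, the orbit closure $V'_b$ of $\tau_b$ is the fixed locus of a geometric point of $\Gamma$. Since the $f_i$ are invariant, their derivatives in the directions normal to $V'_b$ vanish along $V'_b$. So $df_1,\dots,df_r$ remain independent on $V'_b$ along the zero locus $X'_b\subset V'_b$ of the $f_i$. Let $\Omega^p_{X_b}$ be the sheaf of $\Gamma$-invariant relative $p$-forms on $X'_b$. The \emph{orbifold Hodge cohomology} of $X$ is
\[H^{p,q}(X)=\bigoplus_bH^{q-|b|}\big(X_b,\Omega_{X_b}^{p-|b|}\big).\]
If $X$ is smooth of relative dimension $n$, then $Y$ is smooth along $X$. In that case $X$ is quasi-smooth and $H^{p,q}(X)=H^q(X,\Omega^p_X)$.

\subsection{Tropical complete intersections}
Let $T$ be any lattice triangulation of $P$. Let $L$ be the simplicial complex whose simplices are the orthogonal pairs $(\rho,\sigma)$, where $\rho\in\hat\Sigma$ and $\sigma\in T\cup\{\emptyset\}$. Its vertices are the rays of $\hat\Sigma$ and the vertices of $T$. Identify $\bM_\R$ with $\bN_\R$ by a scalar product. By nearest point projection onto $K$, every vector is uniquely of the form $m-v$ with $m\in K$, $v\in K^\vee$ and $\inn mv=0$. So $L$ is the complex of a complete simplicial fan. In particular $L$ is a sphere of dimension $n+2r-1$, and all its links are spheres. We fix an orientation of $\bM_\R$, which orients $L$.

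Let $\cP$ be the set of simplices of $L$ with a vertex in each $\Delta_i$, ordered by reverse inclusion. They contain no $e_i^*$. So they are the pairs $(\tau,\sigma)\in\Sigma\times T$ such that $\sigma\perp\tilde\tau$ and all $\sigma_i=\sigma\cap\Delta_i$ are non-empty. Their dual cells in $L$ form a regular CW-complex, whose incidence numbers are those of $L$ and in which
\[\dim(\tau,\sigma)=n+r-\dim\tau-\textstyle\sum_i\dim\sigma_i.\]
The cells with all $\dim\sigma_i\geq1$ form a subcomplex $\Xt$. If $T$ is convex, this is the usual compactified tropical complete intersection. For $r=1$ and central unimodular triangulations, $\cP$ is the poset $\cP(T^\circ,T)$ of \cite{MR}.

If $\tau$ and $\sigma$ have multiplicity one we put, following \cite{IKMZ,BLR,MR},
\[\F_p(\tau,\sigma)=\sum_{\lambda_1,\dots,\lambda_r}\Lambda^p\big((\lambda_1^\perp\cap\dots\cap\lambda_r^\perp)/(N\cap\R\tau)\big).\]
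Here $\lambda_i$ runs over the edges of $\sigma_i$, and $\lambda_i^\perp\subset N$ is the annihilator of its direction. When $\Sigma$ is regular and $T$ is unimodular, tropical homology is the cellular homology of the cosheaf $\F_p$, and tropical cohomology is that of the dual sheaf $\F^p$.

\section{Combinatorial mirror symmetry}

\subsection{The double Koszul complex}\label{sec:koszul}
Here and in Section \ref{sec:rigid}, $K$ may be any full-dimensional strictly convex rational cone and $r$ any integer. We fix degree functions $|\cdot|$ on $K$ and $K^\vee$ which take positive integer values on non-zero lattice points.

Let $\Phi$ be a rational fan with support $K$, on whose cones $|\cdot|$ is linear. The ring $A[\Phi]$ has basis $x^m$, $m\in K\cap\bM$. The product $x^mx^{m'}$ is $x^{m+m'}$ if $m$ and $m'$ lie in a common cone, and zero otherwise. Each $v\in\bN$ gives a derivation $\partial_vx^m=\inn mvx^m$. A \emph{datum} on $K$ is such a fan together with an element $f=\sum_{|m|=1}c_mx^m$ of $A[\Phi]$. We use three kinds of data:
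\begin{itemize}
\item the equation $f$ of a complete intersection, with the fan of faces of $K$;
\item the sum $f_T$ of the $x^m$ over the vertices of $T$, with the fan over $T$;
\item on $K^\vee$, the sum $g_\Sigma$ of the $y^v$ over the primitive generators of $\hat\Sigma$, with the fan $\hat\Sigma$.
\end{itemize}

Given data $(\Phi,f)$ on $K$ and $(\Psi,g=\sum c'_vy^v)$ on $K^\vee$, put
\[\B(f,g)=\frac{A[\Phi]\otimes A[\Psi]}{(x^my^v\mid\inn mv>0)}\otimes\Lambda^\bullet\bM .\]
For $\omega\in\Lambda^k\bM$, we give $x^my^v\omega$ the bidegree
\begin{equation}\label{eq:bideg}
(p,q)=(k+|v|-|m|-r,\ |m|+|v|-r).
\end{equation}
With $\iota_v$ denoting contraction, consider the operators
\[D_f=\sum c_mx^m\,m\wedge,\qquad D_g=\sum c'_vy^v\iota_v,\qquad d(x^my^v\omega)=x^my^v\,m\wedge\omega.\]
They square to zero, and they anticommute because $\inn mvx^my^v=0$. The differential $D=D_f+D_g$ has bidegree $(0,1)$, and $d$ has bidegree $(1,0)$. We write $H^{p,q}(f,g)$ for the cohomology of $D$.

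For $s\geq1$ let $\B_s(f,g)=\B(f,g)[\hbar]/(\hbar^s)$, with differential $D+\hbar d$. The variable $\hbar$ counts as $1$ in $|m|$. Thus $\B_s^{p,\bullet}$ is the total complex of the columns $p,\dots,p+s-1$ of the double complex $\B$.

\begin{lem}\label{lem:flip}
If $\bM$ has rank $n+2r$, then $\B(f,g)^{p,\bullet}\cong\B(g,f)^{n-p,\bullet}$.
\end{lem}
\begin{proof}
Let $\Omega$ be the positive generator of $\Lambda^{n+2r}\bN$. The isomorphism $u_1\wedge\dots\wedge u_k\mapsto\iota_{u_1}\cdots\iota_{u_k}\Omega$ from $\Lambda^k\bM$ to $\Lambda^{n+2r-k}\bN$ turns $m\wedge$ into $\iota_m$ and $\iota_v$ into $v\wedge$. By \eqref{eq:bideg} it sends the bidegree $(p,q)$ to $(n-p,q)$.
\end{proof}

\subsection{The stringy complex}
Let $\B=\B(f_T,g_\Sigma)$, taken over $\Z$.

\begin{defi}
For $(\tau,\sigma)\in\cP$, let $\B(\tau,\sigma)$ be the quotient of $\B$ in which only the monomials $x^my^v$ with $m\in\R_{\geq0}\sigma$ and $v\in\hat\tau$ survive. Put $\F^p_\st(\tau,\sigma)=\B(\tau,\sigma)^{p,\bullet}$. With the natural projections, this is a complex of cellular sheaves on $\cP$. We denote by $H^q(\Xt;\F^p_\st\otimes A)$ the cohomology of the total complex of $C^\bullet(\cP;\F^p_\st\otimes A)$.
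\end{defi}

\begin{thm}\label{thm:trop}
The total complex of $C^\bullet(\cP;\F^p_\st)$ is canonically homotopy equivalent to $\B^{p,\bullet}$. If $\Sigma$ is regular and $T$ is unimodular, so is $C^\bullet(\Xt;\F^p)$. Consequently Theorem \ref{main:1}(a) holds.
\end{thm}

\subsection{Proof of Theorem \ref{thm:trop}}
The $0$-cells of $\cP$ are facets of $L$. We give them the orientation of $L$.

\begin{lem}\label{lem:res}
The following sequence is exact:
\[0\to\B\to C^0(\cP;\B(-))\to C^1(\cP;\B(-))\to\cdots.\]
\end{lem}
\begin{proof}
The sequence splits according to the monomials $x^my^v$, so fix one of them. Let $\sigma_0$ be the smallest simplex, possibly empty, whose cone contains $m$. Let $\tau_0$ be the smallest cone with $v\in\hat\tau_0$. Since $\inn mv=0$, the pair $(\tilde\tau_0,\sigma_0)$ is a simplex of $L$. The monomial survives exactly at the elements of $\cP$ which contain this simplex.

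Let $L'$ be its link. For each $i$ with $\sigma_0\cap\Delta_i=\emptyset$, let $L'_i\subset L'$ consist of the simplices with no vertex in $\Delta_i$. Up to the factor $\Lambda^\bullet\bM$, the cochain complex of our monomial is the augmented chain complex of $L'$ modulo the sum of those of the $L'_i$. Any intersection of some of the $L'_i$ is a cone, with apex $e_i^*$ for any index $i$ involved. So this sum is acyclic, by Mayer--Vietoris. The cohomology is therefore the reduced homology of the sphere $L'$, which is freely generated by the sum of its facets.
\end{proof}

\begin{lem}\label{lem:local}
If $(\tau,\sigma)$ is not a cell of $\Xt$, then $\B(\tau,\sigma)$ is contractible. If $\tau$ and $\sigma$ have multiplicity one, the cohomology of $\F^p_\st(\tau,\sigma)$ is $\F^p(\tau,\sigma)$ in degree $0$, compatibly with the sheaf maps.
\end{lem}
\begin{proof}
Suppose first that both multiplicities are one. Let $v_1,\dots,v_c$ generate $\tilde\tau$. Choose $u_j\in\bM$ with $\inn{u_j}{v_k}=\delta_{jk}$, and a complement $M'$ of $\bM_\sigma$ in $\bM\cap\tilde\tau^\perp$. Subtracting multiples of vertices of $\sigma$, we may assume that the $u_j$ and $M'$ lie in $M$. Then
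\[\bM=M'\oplus\bigoplus_j\Z u_j\oplus\bigoplus_i\bM_{\sigma_i},\]
and $\B(\tau,\sigma)$ is a tensor product of complexes indexed by these summands. The first is $\Lambda^\bullet M'$, with zero differential. The factor for $u_j$ is a Koszul complex in one variable, with cohomology $\Z\cdot1$. If $\sigma_i$ has vertices $m_0,\dots,m_a$ and $y_i=y^{e_i^*}$, its factor is
\begin{equation}\label{eq:factor}
\frac{\Z[x_0,\dots,x_a,y_i]}{(x_0y_i,\dots,x_ay_i)}\otimes\Lambda^\bullet\bM_{\sigma_i},\qquad D=\sum_jx_j\,m_j\wedge+\,y_i\iota_{e_i^*}.
\end{equation}
Let $M_i=M\cap\bM_{\sigma_i}$ be the tangent lattice of $\sigma_i$. The multiples of $y_i$ form a subcomplex with cohomology $y_i\Lambda^\bullet M_i$. The quotient is a Koszul complex with cohomology $\Z\,m_0\wedge\dots\wedge m_a$. The connecting map sends this generator to $y_i\eta_i$, where $\eta_i=(m_1-m_0)\wedge\dots\wedge(m_a-m_0)$. So \eqref{eq:factor} has cohomology $y_i\,(\Lambda^\bullet M_i/\Z\eta_i)$.

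All these groups are free. By the K\"unneth formula, $\omega\mapsto y_1\cdots y_r\,\omega$ induces an isomorphism
\[\Lambda^\bullet(M\cap\tau^\perp)/(\eta_1,\dots,\eta_r)\cong H(\B(\tau,\sigma)).\]
It sends $\Lambda^p$ to bidegree $(p,0)$ and commutes with the sheaf maps.

It remains to see that $\F_\bullet(\tau,\sigma)$ is the annihilator of the ideal $(\eta_1,\dots,\eta_r)$. It is contained in it, since each edge direction of $\sigma_i$ divides $\eta_i$. Conversely, the vectors $m_j-m_0$, taken for all $i$, are part of a basis of $M\cap\tau^\perp$. The annihilator is spanned by the products of dual basis vectors which omit at least one vector from each $\sigma_i$. These products lie in $\F_\bullet(\tau,\sigma)$.

Finally, let the multiplicities be arbitrary and let some $\sigma_i$ be a vertex $m_0$. Then $\bM=\Z m_0\oplus(e_i^*)^\perp$, and both $\R_{\geq0}\sigma$ and $\hat\tau$ split accordingly. So \eqref{eq:factor}, with $a=0$, is still a tensor factor, and it is contractible.
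\end{proof}

Lemma \ref{lem:res} gives a quasi-isomorphism from $\B^{p,\bullet}$ to the total complex of $C^\bullet(\cP;\F^p_\st)$. In the unimodular case, Lemma \ref{lem:local} shows that the canonical truncation of $\F_\st^p$ to degrees $\leq0$ maps quasi-isomorphically to both $\F^p_\st$ and $\F^p$. Quasi-isomorphisms between complexes of free abelian groups are homotopy equivalences, so they can be dualized and tensored with $A$. For dual nef-partitions with central triangulations, passing to the mirror exchanges $f_T$ and $g_\Sigma$. Lemma \ref{lem:flip} completes the proof. \qed

\section{Hodge cohomology}

The double Koszul complex also computes the cohomology of the algebraic varieties of Section \ref{sec:ci}. This is an integral form of the Cayley trick.

\begin{thm}\label{thm:hodge}
If $f$ defines a quasi-smooth $X$, then $H^{p,q}(f,g_\Sigma)\cong H^{p,q}(X)$. Moreover, for $s>n$ and $p\geq0$, the map $\mathbb H^{p+q}(X,\Omega_X^{\geq p})\to H^q(X,\Omega_X^p)$ is a direct summand of the map $H^{p,q}(\B_s(f,g_\Sigma))\to H^{p,q}(f,g_\Sigma)$ given by $\hbar\mapsto0$.
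\end{thm}

\begin{proof}
The toric scheme of $\hat\Sigma$ is a vector bundle over $Y$, with fibre coordinates $t_i$ over $U_\tau$. For $v\in K^\vee\cap\bN$, let $V_v$ be the orbit closure in it of the smallest cone containing $v$. Let $\underline\B$ be the direct image on $Y$ of $\bigoplus_v\mathcal O_{V_v}y^v\otimes\Lambda^\bullet\bM$. Its sections over $U_\tau$ are spanned by the $x^my^v\omega$ with $m\in\hat\tau^\vee$, $v\in\hat\tau$ and $\inn mv=0$. The formulas of Section \ref{sec:koszul} define $D_f$, $D_g$ and $d$ on it.

The fan of $V_v$ has convex support. So $\mathcal O_{V_v}$ has no higher cohomology, and its sections are spanned by the $x^m$ with $m\in K\cap v^\perp$. This is Demazure vanishing, whose proof by \v Cech cohomology works over any ring. Hence $\B(f,g_\Sigma)$ computes the hypercohomology of $\underline\B$.

Each $v$ is uniquely the sum of a lifted box element $\tilde b$ and a non-negative integer combination of the generators of its smallest cone. This gives a decomposition $\underline\B=\bigoplus_b\underline\B_b$ of double complexes. We claim that
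\begin{itemize}
\item the only cohomology sheaf of $(\underline\B_b^{p,\bullet},D)$ is $\Omega_{X_b}^{p-|b|}$, in degree $|b|$;
\item $d$ induces the exterior derivative on these sheaves.
\end{itemize}
Truncating all columns in degree $|b|$ then joins $\underline\B_b$ to the shifted de Rham complex of $X_b$ by maps of double complexes which are quasi-isomorphisms on each column. Both statements of the theorem follow.

For fixed $p$, the operators $D_f$ and $D_g$ form a first quadrant double complex in $(|m|,|v|)$. So a map of such double complexes which is a quasi-isomorphism for $D_g$ is one for $D$. We use this twice.

\emph{Away from $X$.} The splitting $\bM=M\oplus\bigoplus_i\Z w_i$ gives
\[\underline\B(U_\tau)=\mathcal C\otimes\bigotimes_i\big(A[t_i,y_i]/(t_iy_i)\otimes\Lambda^\bullet\Z w_i\big),\]
where $\mathcal C$ involves only $M$ and $\tilde\tau$. Put $dt_i=t_iw_i$. For $D_g$, the $i$-th factor is the sum of a contractible complex and of $A[t_i]\oplus A[t_i]dt_i$ with zero differential. So we may pass to the subcomplex in which these modules replace the factors. There
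\begin{equation}\label{eq:df}
D_f=\sum_i(t_i\,df_i+f_i\,dt_i)\wedge .
\end{equation}
The odd derivation $\partial/\partial(dt_i)$ is then a homotopy from multiplication by $f_i$ to zero. Hence $\underline\B$ is acyclic outside $X$.

\emph{Near $X$.} We may assume that $\tau$ has invertible multiplicity and contains $b$. Fix $m\in\hat\tau^\vee\cap\tilde b^\perp$, and let $v_j$, $j\in J$, be the generators of $\hat\tau$ orthogonal to $m$. The part of $(\underline\B_b(U_\tau),D_g)$ involving $x^m$ is the Koszul complex $A[y^{v_j}\mid j\in J]\otimes\Lambda^\bullet\bM$. The $v_j$ are part of a basis of $\bN\otimes A$. So the exterior algebra of their annihilator in $\bM\otimes A$ is a quasi-isomorphic subcomplex.

Read $u\in\bM$ as $dx^u/x^u$. The sum of these subcomplexes over all $m$ is the module of $\Gamma$-invariant regular forms on $V'_b\times\mathbb A^r$, as in \cite[\S4]{Da}. On it $d$ is the exterior derivative and $D$ is given by \eqref{eq:df}.

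Near a point of $X'_b$, complete $f_1,\dots,f_r$ to \'etale coordinates on $V'_b$ by functions $z_k$. Then \eqref{eq:df} is the Koszul complex of the regular sequence $t_1,f_1,\dots,t_r,f_r$, tensored with the exterior algebra on the $dz_k$. Its cohomology is
\[\Omega^\bullet_{X'_b}\wedge df_1\wedge dt_1\wedge\dots\wedge df_r\wedge dt_r.\]
A cocycle whose coefficients lie in the ideal of the $t_i$ and $f_i$ is a coboundary. So this description does not depend on the $z_k$, and is unchanged when $(f_i,t_i)$ is replaced by $(uf_i,u^{-1}t_i)$ for a unit $u$. The local descriptions therefore glue, and $d$ acts as the exterior derivative of $X'_b$. Taking $\Gamma$-invariants is exact. The classes above have $|m|=r$ and $|v|=|b|$, so \eqref{eq:bideg} gives the claimed bidegrees.
\end{proof}

\section{Rigidity}\label{sec:rigid}

Let $A$ be a Noetherian local ring with residue field $\kappa$. We keep $K$ and the two degree functions fixed. A pair of data $(f,g)$ is \emph{finite} if $\bigoplus_{p,q}H^{p,q}(f,g)$ is a finitely generated $A$-module.

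\begin{thm}\label{thm:rigid}
\leavevmode
\begin{itemize}
\item[(a)] All finite pairs have isomorphic modules $H^{p,q}(f,g)$, whatever their fans and coefficients.
\item[(b)] For a finite pair, $H^{p,q}(\B_s(f,g))\to H^{p,q}(f,g)$ is split surjective for all $s$.
\end{itemize}
\end{thm}

Both statements can be checked after a flat local extension of Noetherian local rings. For (a), we use that finitely generated modules which become isomorphic after such an extension are isomorphic \cite[2.5.8]{EGA}. So in the proof we assume that $A$ is complete and $\kappa$ is infinite. Let $e$ be a prime number.

\subsection{Pure sheaves}
For a face $\theta$ of $K$, let $S_\theta$ be the completed symmetric algebra over $A$ of the dual of $\bM_\theta$. It is a power series ring in $\dim\theta$ variables, which we grade by degree modulo $e$. A graded free module of finite rank has a graded rank in $\Z[t]/(t^e-1)$.

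A \emph{sheaf} $\G$ on $K$ consists of finitely generated graded $S_\theta$-modules $\G(\theta)$, with compatible graded $S_\theta$-linear restrictions to smaller faces. Put $\G(\partial\theta)=\varprojlim_{\theta'\subsetneq\theta}\G(\theta')$. We call $\G$ \emph{flabby} if all maps $\G(\theta)\to\G(\partial\theta)$ are surjective, and \emph{pure} if in addition all $\G(\theta)$ are free.

Define a pure sheaf $\cL_\theta$ as follows. It vanishes on the faces not containing $\theta$, and $\cL_\theta(\theta)=S_\theta$. For $\eta\supsetneq\theta$, the map $\cL_\theta(\eta)\to\cL_\theta(\partial\eta)$ is a minimal graded free cover. If $a\in\Z[t]/(t^e-1)$ has non-negative coefficients, $a\cL_\theta$ denotes the corresponding sum of shifts of $\cL_\theta$. The first part of the next lemma is the decomposition theorem of \cite{BBFK,BL} in our setting.

\begin{lem}\label{lem:pure}
Let $\G$ be a pure sheaf.
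\begin{itemize}
\item[(a)] We have $\G\cong\bigoplus_\theta a_\theta\cL_\theta$, where the $a_\theta$ are determined by
\begin{equation}\label{eq:tri}
\rk\G(\eta)=a_\eta+\sum_{\theta\subsetneq\eta}a_\theta\rk\cL_\theta(\eta).
\end{equation}
If some element of $\G(\eta)$ vanishes on $\partial\eta$ and is non-zero in $\G(\eta)\otimes_{S_\eta}\kappa$, then $a_\eta\neq0$.
\item[(b)] A morphism $\G'\to\G$ which is surjective on each face and has flabby kernel admits a section.
\end{itemize}
\end{lem}
\begin{proof}
We argue by induction on the dimension of a face $\eta$.

(a) Suppose that the isomorphism is constructed on smaller faces. Then $\bigoplus_{\theta\subsetneq\eta}a_\theta\cL_\theta(\eta)$ is a minimal free cover of $\G(\partial\eta)$. The free cover $\G(\eta)$ is the sum of a minimal one and of a free module mapping to zero. Take for $a_\eta$ the rank of the latter. If $a_\eta=0$ the cover is minimal, so its kernel vanishes in $\G(\eta)\otimes_{S_\eta}\kappa$.

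(b) Suppose that a section is given on $\partial\eta$. Lift a homogeneous basis of $\G(\eta)$ to $\G'(\eta)$. On $\partial\eta$, each lift differs from the prescribed value by a section of the kernel. Extend this section to $\eta$ and use it to correct the lift.
\end{proof}

For sheaves $\G$ on $K$ and $\G^\circ$ on $K^\vee$, put
\[\B(\G,\G^\circ)=\varprojlim_{\theta\perp\rho}\big(\G(\theta)\,\widehat\otimes_A\,\G^\circ(\rho)\big)\otimes\Lambda^\bullet\bM .\]
The limit is over orthogonal pairs of faces, and the completion refers to the adic topologies of the maximal ideals. For dual bases $u_j$ of $\bM$ and $u_j^*$ of $\bN$, let
\[D=\sum_ju_j^*\otimes1\otimes(u_j\wedge)+\sum_j1\otimes u_j\otimes\iota_{u_j^*}.\]
Its square is multiplication by $\sum_ju_j^*\otimes u_j$, which vanishes because $\theta\perp\rho$. Formula \eqref{eq:bideg} defines a grading by $(\Z/e)^2$. The cohomology $H(\G,\G^\circ)$ is an additive functor of each argument.

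\subsection{Perturbing the equations}
Let $F\in A[\Phi]$ involve only monomials of degree $1$ modulo $e$. We call $F$ \emph{non-degenerate} if $\kappa[\Phi]/(\partial_vF\mid v\in\bN)$ is finite-dimensional. A \emph{perturbation} of a datum $f$ is such an $F$ whose part of degree $1$ is $f$.

\begin{lem}\label{lem:pert}
For $e$ large, a given datum has a non-degenerate perturbation. If each $\bM_\sigma$, $\sigma\in\Phi$, is generated by the lattice points of degree $1$ in $\sigma$, then a general $f$ is itself non-degenerate.
\end{lem}
\begin{proof}
Let $\ell$ be the characteristic of $\kappa$, or $2$ if this is zero. For each non-zero $\sigma\in\Phi$ choose a lattice point $m_\sigma$ in its relative interior, and take $e>\ell|m_\sigma|$. Let $u$ run over a basis of $\bM_\sigma$. For suitable large $j$, the point $u+j\ell m_\sigma$ lies in $\sigma$, and its degree exceeds $1$ and is $1$ modulo $e$. These points form a basis of $\bM_\sigma\otimes\kappa$. Let $Z$ be the set of all of them, for all $\sigma$, and put $F=f+\sum_{m\in Z}c_mx^m$.

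The scheme $\Spec\kappa[\Phi]$ is the union of tori $O_\sigma$ of dimension $\dim\sigma$. At a point of $O_\sigma$, the vanishing of all $\partial_vF$ imposes $\dim\sigma$ independent affine conditions on $(c_m)_{m\in Z}$. So the incidence variety has dimension $|Z|$, and its general fibre over $\kappa^Z$ is finite. Lift a general $(c_m)$ to $A$. For the second statement, run the same argument with the points of degree $1$ in place of $Z$.
\end{proof}

Let $\G_F(\theta)=\prod_{m\in\theta\cap\bM}Ax^m$ be the completion of $A[\Phi|_\theta]$, on which $v\in\bN$ acts as multiplication by $\partial_vF$. This makes it a graded $S_\theta$-module. Let $h_\theta(t)$ be the rational function $\sum_{m\in\theta\cap\bM}t^{|m|}$, and let $\zeta\in\C$ be a primitive $e$-th root of unity.

\begin{lem}\label{lem:rank}
If $F$ is non-degenerate, then $\G_F$ is pure. If $F$ has degree $1$, then $\rk\G_F(\theta)=(1-t)^{\dim\theta}h_\theta(t)$. In general this equality holds at $t=\zeta$, provided that $e$ is large in terms of $\Phi$.
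\end{lem}
\begin{proof}
Flabbiness is clear. The ring $R=\kappa[\Phi|_\theta]$ is Cohen--Macaulay of dimension $\dim\theta$. Indeed, the cellular chain complex of $(\theta,\partial\theta)$ gives a resolution $0\to R\to C^0\to C^1\to\cdots$. Here $C^j$ is the sum of the rings $\kappa[\sigma\cap\bM]$ over the cones $\sigma$ of codimension $j$ in $\theta$ not contained in its boundary. These rings are Cohen--Macaulay by Hochster's theorem, and the depth lemma applies.

By non-degeneracy, the variables of $S_\theta$ act on the completion $\widehat R$ as a system of parameters, hence as a regular sequence. So $\widehat R$ is finite and free over $S_\theta\otimes_A\kappa$. Since $\G_F(\theta)$ is complete and flat over $A$, any lift of a homogeneous basis is a basis over $S_\theta$. The rank is the graded dimension of $\widehat R/(\partial_vF)$, which gives the formula when $F$ has degree $1$.

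In general, choose monomial generators of $R$, of degrees $d_j$, and suppose that $e$ exceeds all $d_j$. They present $\widehat R$ as a quotient of a $\Z/e$-graded power series ring $C$ over $\kappa$. For a finitely generated graded $C$-module $E$, put
\[\chi(E)=\prod_j(1-\zeta^{d_j})^{-1}\sum_i(-1)^i\big(\rk\Tor_i^C(E,\kappa)\big)(\zeta).\]
This is additive in exact sequences, is multiplied by $\zeta$ under a shift, and satisfies $\chi(\kappa)=1$. So on modules of finite length it is the graded dimension evaluated at $\zeta$. Completing a $\Z$-graded free resolution of $R$ gives $\chi(\widehat R)=h_\theta(\zeta)$. Passing to the quotient by a non-zero-divisor of degree $1$ modulo $e$ multiplies $\chi$ by $1-\zeta$. The formula follows.
\end{proof}

By Chevalley's lemma, the adic topology of $\G_F(\theta)$ is its product topology. Hence, for non-degenerate perturbations $F$ and $G$ of $f$ and $g$,
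\begin{equation}\label{eq:compl}
\B(\G_F,\G_G)=\prod_{q\geq-r}\B(f,g)^{\bullet,q}.
\end{equation}
Its differential is $D+D'$, where $D$ is that of $\B(f,g)$ and $D'$ raises $q$ by more than $e$.

\begin{lem}\label{lem:det}
Suppose that $H^{p,q}(f,g)=0$ unless $|p|,|q|\leq c$, and that $e>2c+|r|+1$. Then $H(\G_F,\G_G)\cong\bigoplus_{p,q}H^{p,q}(f,g)$, compatibly with bidegrees modulo $e$.
\end{lem}
\begin{proof}
Let $E^j$ be the part of \eqref{eq:compl} with $q\geq j$. The lowest term of a cocycle for $D+D'$ is a cocycle for $D$. By successive approximation, for $j>c$ every cocycle in $E^j$ is therefore the coboundary of an element of $E^{j-1}$.

The image of $D'$ lies in $E^{c+2}$. So taking the classes of the components with $q\leq c$ defines a map $H(\G_F,\G_G)\to\bigoplus H^{p,q}(f,g)$. An element of its kernel is represented by a cocycle in $E^{c+1}$, hence is zero. If $z$ is a $D$-cocycle with $q\leq c$, then $(D+D')z\in E^{c+2}$ equals $(D+D')w$ for some $w\in E^{c+1}$. The cocycle $z-w$ maps to the class of $z$.
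\end{proof}

\subsection{Proof of Theorem \ref{thm:rigid}}
(a) Given two finite pairs, take $e$ so large that Lemmas \ref{lem:pert}, \ref{lem:rank} and \ref{lem:det} apply to both. Let $(f,g)$ be either pair. Choose non-degenerate perturbations and write
\[\G_F\cong\bigoplus_\theta a_\theta\cL_\theta,\qquad\G_G\cong\bigoplus_\rho b_\rho\cL_\rho.\]
By Lemma \ref{lem:rank} and \eqref{eq:tri}, the numbers $a_\theta(\zeta)$ and $b_\rho(\zeta)$ are the same for both pairs. Since $e$ is prime, the kernel of evaluation at $\zeta$ is $\Z\Pi$, where $\Pi=1+t+\dots+t^{e-1}$. Write
\[a_\theta=a'_\theta+\alpha_\theta\Pi,\qquad b_\rho=b'_\rho+\beta_\rho\Pi,\]
where $\alpha_\theta$ and $\beta_\rho$ are the smallest coefficients of $a_\theta$ and $b_\rho$. Then $a'_\theta$ and $b'_\rho$ have non-negative coefficients and are the same for both pairs.

Suppose that $\alpha_\theta>0$ and $b_\rho\neq0$. Then $H(\cL_\theta,\cL_\rho)$ occurs as a summand of $H(\G_F,\G_G)$ with every possible shift of $q$ modulo $e$. But by Lemma \ref{lem:det}, $H(\G_F,\G_G)$ vanishes for $q\equiv c+1$. Hence $H(\cL_\theta,\cL_\rho)=0$. The same holds if $a_\theta\neq0$ and $\beta_\rho>0$. Therefore
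\[H(\G_F,\G_G)\cong\bigoplus_{\theta,\rho}H(a'_\theta\cL_\theta,b'_\rho\cL_\rho).\]
The right-hand side is the same for both pairs. The bidegrees with $|p|,|q|\leq c$ are distinct modulo $e$, so Lemma \ref{lem:det} gives (a).

(b) Let $\G'=\G_F[\hbar]/(\hbar^s)$, where $\hbar$ has degree $1$ and $v$ acts by $\partial_vF+\hbar\partial_v$. These operators commute and raise the degree, so $\G'$ is a sheaf on $K$. It is an iterated extension of shifts of $\G_F$. The kernel of $\G'\to\G_F$ is flabby, so this map has a section by Lemma \ref{lem:pure}(b). Hence $H(\G',\G_G)\to H(\G_F,\G_G)$ is split surjective.

As in \eqref{eq:compl}, $\B(\G',\G_G)$ is the completion of $\B_s(f,g)$, with differential $D+\hbar d+D'$. The filtration by powers of $\hbar$ shows that $\B_s(f,g)$ has finitely generated cohomology. So for $e$ large, the proof of Lemma \ref{lem:det} applies to it, compatibly with $\hbar\mapsto0$. This gives (b). \qed

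\subsection{Proof of Theorems \ref{main:2}, \ref{main:3} and \ref{main:1}(b)}\label{sec:proofs}
Let $f$ and $g$ be the equations of $X$ and $X^\circ$, and let $\Sigma$ and $\Sigma^\circ$ be their crepant fans. By Theorem \ref{thm:hodge} and Lemma \ref{lem:flip},
\[H^{p,q}(X)\cong H^{p,q}(f,g_\Sigma),\qquad H^{n-p,q}(X^\circ)\cong H^{p,q}(f_T,g),\]
where $T$ is the central triangulation of $P$ given by $\Sigma^\circ$. Both pairs are finite because $X$ and $X^\circ$ are proper. They have the same degree functions because the fans are crepant. So Theorem \ref{thm:rigid}(a) gives Theorem \ref{main:2}.

We prove the first statement of Theorem \ref{main:3} in a more general form, which also explains the definition of $\F^p_\st$.

\begin{cor}\label{cor:compare}
Suppose that all multiplicities of $T$ and $\Sigma$ are invertible in the Noetherian local ring $A$. Then $(f_T,g_\Sigma)$ is finite, and every quasi-smooth $X$ over $A$ satisfies $H^{p,q}(X)\cong H^q(\Xt;\F^p_\st\otimes A)$.
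\end{cor}
\begin{proof}
The vertices of each simplex of $T$ are linearly independent in $\bM\otimes\kappa$. So the $\partial_vf_T$ vanish simultaneously only at the origin, and $f_T$ is non-degenerate. The same holds for $g_\Sigma$. The anticommutators of $D$ with $\iota_v$ and with $u\wedge$ are $\partial_vf_T$ and $\partial_ug_\Sigma$. Hence the cohomology is a finitely generated module over $A[\Phi]/(\partial_vf_T)\otimes A[\hat\Sigma]/(\partial_ug_\Sigma)$, where $\Phi$ is the fan over $T$. This ring is finite over $A$, by Nakayama's lemma in each degree. Now apply Theorems \ref{thm:trop}, \ref{thm:hodge} and \ref{thm:rigid}(a).
\end{proof}

By Theorems \ref{thm:hodge} and \ref{thm:rigid}(b), all maps $\mathbb H^{p+q}(X,\Omega^{\geq p}_X)\to H^q(X,\Omega_X^p)$ are split surjective. So the Hodge--de Rham spectral sequence degenerates and the Hodge filtration splits.

Let $T$ and $T'$ be unimodular and $\Sigma$ regular. Apply Theorem \ref{thm:rigid}(a) to $(f_T,g_\Sigma)$ and $(f_{T'},g_\Sigma)$ over each localization $\Z_{(\ell)}$. The two integral tropical cohomology groups are finitely generated and isomorphic at every prime, hence isomorphic. By universal coefficients, the same holds for homology with any coefficients. This completes the proof of Theorem \ref{main:3}.

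For Theorem \ref{main:1}(b), we may therefore replace the triangulation on each side by the central one given by the fan of the other side, and apply part (a). \qed

\section{Torsion and patchworking}\label{sec:torsion}

If $\Sigma$ is regular and $P$ has a unimodular triangulation, smooth complete intersections exist over every infinite field. Indeed a general $f$ is non-degenerate by Lemma \ref{lem:pert}, so by homogeneity the $\partial_vf$ vanish simultaneously only at the origin. A non-trivial relation $\sum\lambda_i\,df_i=0$ at a point of $X$ would give another common zero, with $t_i=\lambda_i$. By Theorem \ref{main:3}, the second assertion of Theorem \ref{main:4} thus follows from the first.

\subsection{Proof of Theorem \ref{main:4}}
We use two known facts.
\begin{itemize}
\item Some multiple of any lattice polytope has a unimodular triangulation \cite{KKMS}.
\item If $Q$ has a unimodular triangulation and $\alpha\leq\beta$ are integral affine functions on $Q$, then the \emph{chimney} $\{(x,z)\mid x\in Q,\ \alpha(x)\leq z\leq\beta(x)\}$ has one \cite{HPPS}.
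\end{itemize}
A unimodular triangulation of a reflexive polytope gives a central one, by taking the cone over its boundary. We take $r=1$ and $A=W(\overline\FF_\ell)$. All data below are non-degenerate, so no perturbation is needed and $e$ is arbitrary. By \eqref{eq:compl}, the total cohomology of $(f_T,g_\Sigma)$ is $H(\G_{f_T},\G_{g_\Sigma})$.

\emph{Step 1: a surface with torsion.} We use a surface of Godeaux--Serre type. Let $M=\{m\in\Z^3\mid m_1+m_2+m_3\equiv0\bmod\ell\}$. Choose $c$ such that $Q=[-c\ell,c\ell]^3$ has a unimodular triangulation $T$ for $M$. The two-dimensional cones of its normal fan are regular. Let $\Sigma$ be a regular refinement which does not subdivide them.

For each cell $(\tau,\sigma)$ of $\Xt$, the cone $\tau$ is generated by coordinate vectors, up to sign. These annihilate the non-zero class of $(\ell,0,0)$ in $M/\ell M$. So this class gives a non-zero element of $H^0(\Xt;\F^1\otimes\FF_\ell)$. On the other hand, a general complex $X$ is a free quotient of a smooth ample surface in $(\mathbb P^1)^3$, so it has no $1$-forms. By Theorem \ref{main:3}, $H^0(\Xt;\F^1)=0$. Hence $H^1(\Xt;\F^1)$ has $\ell$-torsion.

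\emph{Step 2: the torsion is carried by a face.} For a face $\theta$ of $K$, put $\theta^*=K^\vee\cap\theta^\perp$. Decomposing $\G_{g_\Sigma}$, we find a face $\theta$ such that $H(\G_{f_T},\cL_{\theta^*})$ has torsion. We claim that, as an ungraded module, $H(\G,\cL_{\theta^*})$ depends only on the cone $\theta$ with its lattice and on $\G|_\theta$.

Choose a splitting $\bM=\bM_\theta\oplus M''$. The faces $\rho\supseteq\theta^*$ correspond to the faces $\bar\rho$ of the dual cone of $\theta$ in its own span, and $S_\rho=S_{\bar\rho}[[M'']]$. This flat local extension preserves finite limits and minimal covers. So $\cL_{\theta^*}(\rho)=\cL_0(\bar\rho)[[M'']]$, while $\cL_{\theta^*}$ vanishes on the other faces. Thus $\B(\G,\cL_{\theta^*})$ is the completed tensor product of $\B(\G|_\theta,\cL_0)$ with the Koszul resolution $A[[M'']]\otimes\Lambda^\bullet M''$ of $A$. This proves the claim.

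For $\theta=0$ the module is $A$, so our $\theta$ is the cone over a face $E$ of $Q$. By Lemmas \ref{lem:pure} and \ref{lem:rank}, $\G_{f_T}|_\theta$ does not depend on the unimodular triangulation of $E$. It therefore suffices to find dual reflexive polytopes $\Delta$ and $\Delta^\circ$ with unimodular triangulations, such that $E$ is a face of $\Delta$ and the new sheaf $\G_{g_\Sigma}$ has a shift of $\cL_{\theta^*}$ as a summand.

\emph{Step 3: a reflexive polytope with face $E$.} We use the classical wedge construction. Let $v_j$ be the generators of $\Sigma$, and put $a_j=-\min_Qv_j\geq1$. If $a_1>1$, replace $Q$ by the chimney
\[Q'=\{(x,z)\mid x\in Q,\ -1\leq z\leq\inn x{v_1}+a_1-1\},\]
which has $Q$ as a facet. Take as rays $v^+=(0,1)$, $v^-=(v_1,-1)$ and $(v_j,0)$ for $j\neq1$. In each maximal cone of $\Sigma$ containing $v_1$, replace $v_1$ by both $v^+$ and $v^-$. To each other maximal cone, add either $v^+$ or $v^-$. Since $v^++v^-=(v_1,0)$, this gives a complete regular fan, and it refines the normal fan of $Q'$. The new constants are $1$ for $v^+$, $a_1-1$ for $v^-$, and the old $a_j$ for $j\neq1$. So $\sum(a_j-1)$ has decreased.

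Repeating this, we reach a reflexive polytope $Q_0$ with a unimodular triangulation and a regular crepant fan, of which $E$ is a proper face. Let $E^*$ be the dual face of $Q_0^\circ$, and let $s=\dim E^*$. Put
\[\Delta^\circ=Q_0^\circ\times[-1,1]^{2s+2}.\]
It has a unimodular triangulation, being an iterated chimney. So does its dual $\Delta$, which is an iterated bipyramid over $Q_0$. The face of $\Delta^\circ$ dual to $E$ is $E^*\times[-1,1]^{2s+2}$, and $\theta^*$ is now the cone over it.

\emph{Step 4: the summand $\cL_{\theta^*}$ occurs.} By Lemmas \ref{lem:pure} and \ref{lem:rank}, its multiplicity can be computed from any non-degenerate datum on the cone $\theta^*$. Fix a unimodular triangulation of $E^*$ and a maximal simplex in it. Let $\lambda_0,\dots,\lambda_s$ be the piecewise affine functions on $E^*$ equal to $1$ at one vertex of this simplex and to $0$ at all other vertices of the triangulation. Let $z_i,z_i'$, for $0\leq i\leq s$, be the coordinates of the cube.

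Over each simplex, cut the product by the hyperplanes $z_i=\pm\lambda_i$ and $z'_i=\pm\lambda_i$. All cells are iterated chimneys over unimodular simplices. By Lemma \ref{lem:pert}, a general $g$ on the fan over this subdivision is non-degenerate.

The cell $|z_i|,|z'_i|\leq\lambda_i$ over the chosen simplex spans a full-dimensional cone $C\subset\theta^*$. It is the product of $s+1$ cones over the square $[-1,1]^2$. The ring $\G_g(\theta^*)\otimes_{S_{\theta^*}}\kappa$ surjects onto $\kappa[C]/(\partial_ug)$, which is the tensor product of the analogous rings of the squares. An affine function with values in $\kappa$ which vanishes at the boundary lattice points of a square vanishes at its centre. So the monomial of the centre is non-zero in each factor.

The product of these $s+1$ monomials is thus non-zero in $\G_g(\theta^*)\otimes_{S_{\theta^*}}\kappa$. Its exponent is interior to $C$, so it vanishes on $\partial\theta^*$. Lemma \ref{lem:pure}(a) concludes the proof. \qed

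\subsection{Patchworking}
The spectral sequence of Renaudineau and Shaw \cite{RS}, in the form of \cite[Section 4.3]{MR}, starts from $H_q(\Xt;\F_p\otimes\FF_2)$ and converges to the homology of a patchworked real hypersurface. By Theorem \ref{main:4}, its first page is not always given by the complex Hodge numbers. By Theorem \ref{main:3}, it is always given by those in characteristic $2$.

\begin{cor}
Let $\R X$ be a primitive patchworking for dual reflexive polytopes with central unimodular triangulations, convex or not. Let $X_2$ and $X_2^\circ$ be any smooth members of the two families over $\overline\FF_2$. Then
\[\dim H_q(\R X;\FF_2)\leq\sum_ph^{p,q}(X_2)=\sum_ph^{p,q}(X_2^\circ).\]
The vanishing hypothesis of the connectedness criterion \cite[Theorem 1.2]{MR} holds if and only if $H^0(X_2,\Omega^k)=0$ for $0<k<n$. It depends only on the polytopes.
\end{cor}
\begin{proof}
The inequality follows from the spectral sequence and Theorem \ref{main:3}, and the equality from Theorem \ref{main:2}. The hypothesis in question is that $H_n(\Xt;\F_k\otimes\FF_2)=0$ for $0<k<n$. By Theorem \ref{main:3} and Serre duality, this group has dimension $h^{n-k,0}(X_2)$. By Theorem \ref{thm:rigid}(a), this number is independent of the crepant fan.
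\end{proof}

\begin{thebibliography}{99}
\bibitem{ARS} C. Arnal, A. Renaudineau, K. Shaw, \emph{Lefschetz section theorems for tropical hypersurfaces}, arXiv:1907.06420.
\bibitem{BBFK} G. Barthel, J.-P. Brasselet, K.-H. Fieseler, L. Kaup, \emph{Combinatorial intersection cohomology for fans}, Tohoku Math. J. 54 (2002).
\bibitem{BB} V. Batyrev, L. Borisov, \emph{Mirror duality and string-theoretic Hodge numbers}, Invent. Math. 126 (1996).
\bibitem{BBcones} V. Batyrev, L. Borisov, \emph{Dual cones and mirror symmetry for generalized Calabi--Yau manifolds}, in Mirror Symmetry II, AMS, 1997.
\bibitem{Bo} L. Borisov, \emph{On stringy cohomology spaces}, Duke Math. J. 163 (2014), arXiv:1205.5463.
\bibitem{BH} L. Borisov, R. P. Horja, \emph{On the better behaved version of the GKZ hypergeometric system}, Math. Ann. 357 (2013).
\bibitem{BM} L. Borisov, A. Mavlyutov, \emph{String cohomology of Calabi--Yau hypersurfaces via mirror symmetry}, Adv. Math. 180 (2003).
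\bibitem{BL} P. Bressler, V. Lunts, \emph{Intersection cohomology on nonrational polytopes}, Compositio Math. 135 (2003).
\bibitem{BLR} E. Brugall\'e, L. L\'opez de Medrano, J. Rau, \emph{Combinatorial patchworking: back from tropical geometry}, arXiv:2209.14043.
\bibitem{Da} V. Danilov, \emph{The geometry of toric varieties}, Russian Math. Surveys 33 (1978).
\bibitem{Gr} M. Gross, \emph{Toric degenerations and Batyrev--Borisov duality}, Math. Ann. 333 (2005).
\bibitem{GS} M. Gross, B. Siebert, \emph{Mirror symmetry via logarithmic degeneration data II}, J. Algebraic Geom. 19 (2010).
\bibitem{EGA} A. Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique IV, seconde partie}, Publ. Math. IH\'ES 24 (1965).
\bibitem{HPPS} C. Haase, A. Paffenholz, L. Piechnik, F. Santos, \emph{Existence of unimodular triangulations -- positive results}, Mem. Amer. Math. Soc. 270 (2021).
\bibitem{HL} A. Harder, S. Lee, \emph{Irregular Hodge numbers of stacky Clarke mirror pairs}, arXiv:2408.09016.
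\bibitem{IY} R. Ishizuka, S. Yoshikawa, \emph{Hodge--Tate splitting and Akizuki--Nakano vanishing in positive characteristic}, arXiv:2609.00567.
\bibitem{IKMZ} I. Itenberg, L. Katzarkov, G. Mikhalkin, I. Zharkov, \emph{Tropical homology}, Math. Ann. 374 (2019).
\bibitem{JMW} D. Juteau, C. Mautner, G. Williamson, \emph{Parity sheaves}, J. Amer. Math. Soc. 27 (2014).
\bibitem{KKMS} G. Kempf, F. Knudsen, D. Mumford, B. Saint-Donat, \emph{Toroidal embeddings I}, Lecture Notes in Math. 339, Springer, 1973.
\bibitem{MR} D. Matessi, A. Renaudineau, \emph{Mirror symmetry for tropical hypersurfaces and patchworking}, arXiv:2407.13611.
\bibitem{RS} A. Renaudineau, K. Shaw, \emph{Bounding the Betti numbers of real hypersurfaces near the tropical limit}, arXiv:1805.02030.
\bibitem{Ya} Y. Yamamoto, \emph{Tropical contractions to integral affine manifolds with singularities}, arXiv:2105.10141.
\end{thebibliography}

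\end{document}
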